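\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Cosmic Accelerators: The Exact Radiation Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No magnetic field, however strong or variable, allows a perfectly conducting
plasma of given size and speed to push a radiating charge beyond a definite
energy, which we calculate with its optimal coefficient; anything more must be
supplied by the electric field in the rest frame of the plasma.
\end{abstract}

For forty years the candidate sources of the highest energy cosmic rays have
been ranked by the product of their size and their magnetic field. The rule is
due to Hillas~\cite{hillas}. In his summary of the 2005 Lepton Photon Symposium,
Halzen~\cite{halzen} put it in the form $\varepsilon<\Gamma qBR$ for a particle
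of charge $q$ and energy $\varepsilon$ in a flow of Lorentz factor $\Gamma$, and
turned it into $\varepsilon<\Gamma BM$, up to constants, for a collapsed object
of mass $M$. He emphasized that this is dimensional analysis, and doubted that a
natural accelerator could come close to it. Taken literally, the formula offers
any energy to a source with a strong enough field. We will replace it, for
strong fields, by a bound that follows from the equation of motion and whose
coefficient cannot be improved.

That radiation spoils the promise of strong fields has been known since
Pomeranchuk~\cite{pom} and Greisen~\cite{greisen}. The estimates in use today go
back to two papers. Aharonian, Belyanin, Derishev, Kocharovsky and
Kocharovsky~\cite{abdkk} assumed quasistatic fields that are curved on the scale
$R$, and balanced the gain against the loss on an arc of that radius. They found
that synchrotron losses take over in sources smaller than about $r\gamma^3$,
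where $r=q^2/mc^2$ is the classical radius of the particle and $\gamma$ its
Lorentz factor. For motion along the field lines they obtained a limit
$\varepsilon\propto B^{1/4}R^{1/2}$, which still grows with the field.
Medvedev~\cite{medvedev} integrated the losses across a region of constant field
strength and proposed $R\gtrsim r\gamma^3$ as an absolute condition. Both papers
set linear accelerators aside. Ptitsyna and Troitsky~\cite{pt} organized these
estimates into three regimes, each with its own formula, and they remain the
working tools of the subject; see Ref.~\cite{manao} for a recent application.
The scaling $\varepsilon\propto R^{1/3}$ is therefore not new. In all of this
work, however, the type of orbit is an input. The question left open is how well
a source can do when it is free to choose the orbit, the time dependence of the
fields and the duration of the acceleration.

The question can be posed with very few assumptions. We use Gaussian units with
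$c=1$ and work in flat space. A particle of mass $m$ has velocity
$\bv v=v\bv n$ and momentum $mp\bv n$, with $p=\gamma v$. It obeys
\begin{equation}
m\frac{d(p\bv n)}{dt}=\bv F-D\bv n,\qquad
\bv F=q(\bv E+\bv v\times\bv B),\qquad
D\ge\frac{2q^2}{3m^2}\,\gamma^2v\,\big[F^2-(\bv v\cdot\bv F)^2\big].
\label{eom}
\end{equation}
With the equality sign, $D$ is the usual radiative drag, the term of the
Landau--Lifshitz force that dominates at large $\gamma$~\cite{ll}. The
inequality leaves room for any other friction. The fields are continuous along
the orbit and otherwise arbitrary. The plasma has a velocity $\bv V(\bv x,t)$
with $|\bv V|\le\beta<1$, and we write
\[
\Gamma=(1-\beta^2)^{-1/2},\qquad u=\beta\Gamma .
\]
The electric field in the local rest frame of the plasma is $\bv E'$. In a
perfect conductor it vanishes. One may then choose for $\bv V$ the drift velocity
$\bv E\times\bv B/B^2$, so that streaming along the field does not count towards
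$u$.

Here is the answer. Let $p_0>u$ be any number at least as large as the value of
$p$ at injection, and set
\begin{equation}
\eta=\Big(1-\frac{\Gamma^2}{1+p_0^2}\Big)^{-1/2},\qquad
k=3\eta u,\qquad
W(t)=\eta\,|q|\int^t|\bv E'|\,dt' ,
\label{defs}
\end{equation}
with the integral taken along the orbit from injection. \emph{For as long as the
particle stays inside a sphere of radius $R$, its momentum satisfies}
\begin{equation}
\boxed{\;mp\;\le\;m\left[C(k)\left(\frac Rr+\frac{4p_0^3}{k}\right)\right]^{1/3}+W\;}
\label{main}
\end{equation}
\emph{where}
\begin{equation}
C(k)=\min_{a,b}\frac{J}{2I^2},\qquad
\arctan k\le a\le\frac\pi2,\quad 0\le b\le\frac\pi2,
\label{C}
\end{equation}
\begin{equation}
J=1+\sin a+\frac{\cos a}{k},\qquad
I=e^{-kb/2}\left[\int_{-a}^{b}e^{k\theta/2}\sqrt{\cos\theta}\,d\theta
+\frac{e^{-ka/2}\sqrt{\cos a}}{k}\right].
\label{IJ}
\end{equation}
\emph{The coefficient is optimal: in the limit $R/r\to\infty$, smooth fields with
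$\bv E'=0$ bring $r\gamma^3/R$ as close to $C(3u)$ as one wishes, starting from
any fixed nonzero momentum.}

In practice $p_0$ drops out. For a proton with $p_0=10^6$ and $\Gamma\le10^3$,
$\eta$ differs from 1 by less than $10^{-6}$, and the term in $p_0^3$ adds about
$6/k$ meters to the radius of the source. What remains for a perfect conductor is
\begin{equation}
\varepsilon_{\max}=m\,\big[C(3u)\,R/r\big]^{1/3}.
\label{emax}
\end{equation}
The magnetic field does not appear, and neither does the mechanism. Shocks,
shear, turbulence and rotating magnetospheres are covered alike. Gaps and
reconnection layers are covered too, through $W$.

The function $C$ is easier to handle than it looks. Introduce the weight
\begin{equation}
\lambda(\theta)=
\begin{cases}\cos\theta,&-a\le\theta\le b,\\[2pt]
e^{k(\theta+a)}\cos a,&\theta<-a,\end{cases}
\qquad\text{so that}\qquad
I=\int_{-\infty}^b\sqrt{\lambda\,e^{k(\theta-b)}}\;d\theta .
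\label{lambda}
\end{equation}
Because $\int\lambda\,d\theta\le J$, the Cauchy--Schwarz inequality gives
$I^2\le J/k$. We also have $I<2/k$, and $J\ge2$ because $J$ decreases with $a$
in the allowed range. These give two lower bounds on $C$. For upper bounds, first
take $a=\arctan k$ and $b=0$. Then $\lambda\ge e^{k\theta}$, so $I\ge1/k$, while
$kJ=k+\sqrt{1+k^2}$. Next take $a=\pi/2$ and $\tan b=2/k$. Then $J=2$, and
$\sqrt{\cos\theta}\ge\cos\theta$ gives $I\ge(1+k^2/4)^{-1/2}$. Altogether,
\begin{equation}
\max\left\{\frac k2,\ \frac{k^2}4\right\}\le C(k)\le
\min\left\{\frac k2\Big(k+\sqrt{1+k^2}\Big),\ 1+\frac{k^2}4\right\}.
\label{bracket}
\end{equation}
Thus $C\simeq3u/2$ for slow flows and $C\simeq9u^2/4$ for fast ones. The slow
limit agrees with the circular-arc estimate of Ref.~\cite{abdkk} when their
efficiency parameter is identified with $\beta$. For orientation, Simpson's rule
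applied by hand gives $C\approx0.58$, $1.5$ and $2.8$ for $u=1/3$, $2/3$ and
$1$. Nothing below depends on these three numbers.

The derivation of Eq.~(\ref{main}) starts from the observation that a conductor
cannot push a particle without bending it. From the definition of $\bv F$,
\begin{equation}
(\bv v-\bv V)\cdot\bv F=q\,(\bv v-\bv V)\cdot(\bv E+\bv V\times\bv B).
\label{identity}
\end{equation}
Let $\parallel$ and $\perp$ refer to the direction $\bv n$, with $F_\perp$ and
$V_\perp$ denoting magnitudes. The vector $\bv E+\bv V\times\bv B$ has the same
component along $\bv V$ as $\bv E'$, and its other components are smaller by a
factor $\sqrt{1-V^2}$. By Cauchy--Schwarz, the right side of
Eq.~(\ref{identity}) is therefore at most
\[
|q||\bv E'|\sqrt{|\bv v-\bv V|^2-|\bv v\times\bv V|^2}
=|q||\bv E'|\sqrt{(v-V_\parallel)^2+V_\perp^2/\gamma^2}.
\]
The left side is at least $(v-V_\parallel)F_\parallel-V_\perp F_\perp$. For
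$p\ge p_0$ we have $v>\beta$. Drawing the tangent from the point $\bv v$ to the
sphere $|\bv V|=\beta$ then shows that
\[
\frac{V_\perp}{v-V_\parallel}\le\frac{\beta}{\sqrt{v^2-\beta^2}}
=\frac{u}{\sqrt{1-\Gamma^2/\gamma^2}}\le\eta u .
\]
The square of the middle expression, divided by $\gamma^2$, is
$u^2/(\gamma^2-\Gamma^2)\le\eta^2-1$. Dividing Eq.~(\ref{identity}) by
$v-V_\parallel$, we obtain
\begin{equation}
F_\parallel\le\eta u\,F_\perp+\eta\,|q||\bv E'| .
\label{cone}
\end{equation}
Now let $s$ be the length along the orbit and $\kappa=|d\bv n/ds|$ its curvature.
The transverse part of Eq.~(\ref{eom}) reads $F_\perp=mpv\kappa$, and
$F^2-(\bv v\cdot\bv F)^2\ge F_\perp^2$. The longitudinal part becomes
\begin{equation}
\frac{dp}{ds}\le\frac k3\,p\kappa-\frac23\,rp^4\kappa^2+\frac1m\frac{dW}{ds}.
\label{gain}
\end{equation}
The fields have disappeared from the first two terms. The gain is linear in the
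curvature and the loss is quadratic. In particular, a perfect conductor cannot
operate a strictly linear accelerator.

The next step removes $W$ and makes the problem linear. Put $P=p-W/m$. If
$P\le p_0$ at the moment of interest, Eq.~(\ref{main}) holds because $C\ge k/2$.
Otherwise, consider only the part of the orbit since the last time that $P=p_0$.
There $p\ge P\ge p_0$. Define
\[
K=\kappa\,p^2/P^2\ge\kappa .
\]
Then $PK\ge p\kappa$ and $P^4K^2=p^4\kappa^2$, so Eq.~(\ref{gain}) gives
\begin{equation}
\frac{dz}{ds}\le kzK-2z^2K^2,\qquad z=rP^3 .
\label{z}
\end{equation}
In terms of $1/z$ this is the linear inequality
$d(1/z)/ds\ge-kK/z+2K^2$. Fix any $a$ and $b$ allowed in Eq.~(\ref{C}), and
introduce an angle $\theta$ by $d\theta=K\,ds$, with $\theta=b$ at the end of the
orbit. If $\theta_0$ is its initial value, integration yields
\[
\frac1{z_{\rm end}}\ge\frac{e^{k(\theta_0-b)}}{rp_0^3}
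+2\int K^2e^{k(\theta-b)}\,ds .
\]
The first term can be absorbed into the second. Give the orbit a fictitious past
consisting of infinitely many turns on a circle of radius $\rho_0=2rp_0^3/k$,
tangent to it at its initial point, with $K=1/\rho_0$. The circle contributes
$2e^{k(\theta_0-b)}/(k\rho_0)$ to the second term, which is precisely the first.
The extended curve lies in a sphere of radius $R_1=R+4rp_0^3/k$, the angle
$\theta$ runs from $-\infty$ to $b$, and
\begin{equation}
\frac1{z_{\rm end}}\ge2\int K^2e^{k(\theta-b)}\,ds .
\label{elastic}
\end{equation}

What is left is geometry: a curve that stays in a sphere has to bend. F\'ary and
Chakerian showed that its length is at most the radius times its total curvature,
plus one diameter if the curve is open~\cite{fary,sullivan}. That is not enough
here, because Eq.~(\ref{elastic}) weighs recent bending more heavily than early
bending. We need the weighted inequality
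\begin{equation}
\int\lambda(\theta)\,ds\le J R_1 .
\label{geom}
\end{equation}
To prove it, note that $\kappa\le K$, so the tangent can be regarded as a
function $\bv n(\theta)$, and the angle between $\bv n(\theta)$ and
$\bv n(\theta')$ is at most $|\theta-\theta'|$. With $\chi=\arctan k$, define
\[
\bv g(\theta)=
\begin{cases}\bv n(0),&-a\le\theta\le b,\\[2pt]
\lambda(\theta)\,\bv n(\theta+\chi)/\cos\chi,&\theta<-a .\end{cases}
\]
This makes sense because $\chi\le a$ and $b\ge0$. The first line is the device
used in the standard proof of Schur's comparison theorem~\cite{sullivan}. On both
intervals $\bv g\cdot\bv n\ge\lambda$. Place the origin at the center of the
sphere and integrate by parts. Since $\bv g\to0$ in the remote past,
\[
\int\lambda\,ds\le\int\bv g\cdot d\bv x
=(\bv g\cdot\bv x)_{\rm end}-\int\bv x\cdot d\bv g
\le R_1\Big(1+\int|d\bv g|\Big).
\]
For $\theta<-a$, the derivative of $\bv n$ is perpendicular to $\bv n$ and has
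length at most 1. Hence $|d\bv g/d\theta|\le(1+k^2)\lambda$, which integrates to
$(1+k^2)\cos a/k$. At $\theta=-a$ the vector $\bv g$ jumps, and the square of the
jump is at most
\[
1+\frac{\cos^2a}{\cos^2\chi}-2\,\frac{\cos a}{\cos\chi}\cos(a-\chi)
=(\sin a-k\cos a)^2 .
\]
After that $\bv g$ is constant. The total is
$1+(\sin a-k\cos a)+(1+k^2)\cos a/k=J$, which proves Eq.~(\ref{geom}). No
assumption was made that the curve is planar or convex.

The pieces now fit together. By Cauchy--Schwarz and
Eqs.~(\ref{elastic}) and (\ref{geom}),
\begin{equation}
I^2=\left(\int\sqrt\lambda\;Ke^{k(\theta-b)/2}\,ds\right)^{2}
\le\int\lambda\,ds\int K^2e^{k(\theta-b)}\,ds
\le\frac{JR_1}{2z_{\rm end}} .
\label{cs}
\end{equation}
So $z_{\rm end}\le R_1J/2I^2$ for every allowed $a$ and $b$. Taking the minimum
completes the proof of Eq.~(\ref{main}).

For an explosion or a long jet, time may be scarcer than space. The right side of
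Eq.~(\ref{z}) never exceeds $k^2/8$. After a time $T$, in a region of any shape,
we therefore have
\begin{equation}
mp\le m\left[p_0^3+\frac{k^2}{8}\,\frac Tr\right]^{1/3}+W ,
\label{time}
\end{equation}
or, for a perfect conductor and $p_0$ negligible,
$\gamma^3\le\frac98u^2T/r$.

To see that nothing has been given away, we have to build the accelerator. We
find its orbit first and its fields afterwards. Work in the unit disc. For
$a,b<\pi/2$, consider the plane curve $\bv x=(X,Y)$ with
\begin{equation}
\frac{d\bv x}{d\theta}=\rho\,(\cos\theta,-\sin\theta),\qquad
\rho=\begin{cases}1,&\theta\le-a,\\[2pt]
e^{k(\theta+a)/2}\sqrt{\cos a/\cos\theta},&-a\le\theta\le b,\end{cases}
\label{orbit}
\end{equation}
which coincides with the unit circle $\bv x=(\sin\theta,\cos\theta)$ for
$\theta\le-a$. Its curvature is $1/\rho$, and $\rho^2\lambda\propto e^{k\theta}$
throughout. With $K=1/\rho$, the Cauchy--Schwarz step in Eq.~(\ref{cs}) is thus
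an equality. The weighted length is
\[
S=\int_{-\infty}^b\lambda\rho\,d\theta=e^{k(a+b)/2}\sqrt{\cos a}\;I .
\]
On the last arc one has $Y+k(X+\sin a)+\cos a=2\rho\cos\theta$, as can be checked
at $\theta=-a$ and then by differentiation. The end point is consequently
\begin{equation}
X(b)=1+S-J,\qquad
Y(b)=e^{k(a+b)/2}\sqrt{\cos a}\,\big(2\sqrt{\cos b}-kI\big).
\label{end}
\end{equation}
These should be compared with the derivatives that follow from Eq.~(\ref{IJ}):
\begin{equation}
\frac{\partial I}{\partial b}=\sqrt{\cos b}-\frac k2I,\qquad
\frac{\partial}{\partial a}\ln\frac J{I^2}
=\frac{\sin a-k\cos a}{k}\left(\frac1S-\frac1J\right).
\label{deriv}
\end{equation}

Let $a$ and $b$ now be values at which the minimum in Eq.~(\ref{C}) is attained.
The derivative $\partial I/\partial b$ is positive at $b=0$, because $I<2/k$, and
negative at $b=\pi/2$. So $b$ is an interior point and the derivative vanishes.
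Also $a\ne\pi/2$, because $S\to0$ there and $J/I^2$ is increasing nearby. The
curve is therefore defined, and $Y(b)=0$.

It remains to exclude $a=\chi$. The function $h=X\sin\theta+Y\cos\theta$
satisfies
\[
h''+h=\rho,\qquad h(-a)=1,\qquad h'(-a)=0 ,
\]
and on the last arc $(\ln\rho)'=(k+\tan\theta)/2$. If $a=\chi$, then $\rho>1$ on
$(-a,b]$. Since $a+b<\pi$,
\[
X(b)\sin b=h(b)=1+\int_{-a}^b\sin(b-\theta)\,(\rho-1)\,d\theta>1 .
\]
This means $X(b)>1$, that is, $S>J$. By Eq.~(\ref{deriv}) a small increase of $a$
would lower $J/I^2$, which is a contradiction. So $a$ is interior as well. Hence
$S=J$, and the curve ends at the point $(1,0)$ on the boundary.

The curve does not leave the disc on the way. Indeed
$d|\bv x|^2/d\theta=2\rho f$, where $f=h'$ satisfies $f''+f=\rho'$ with
$f(-a)=f'(-a)=0$. Thus
$f(\theta)=\int_{-a}^\theta\sin(\theta-\theta')\rho'(\theta')\,d\theta'$. The
source $\rho'$ is negative before $\theta=-\chi$ and positive after it, so $f<0$
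on $(-a,-\chi]$. Let $\theta_1>-\chi$ be the first zero of $f$ beyond $-a$. There
$f'\ge0$, and for $\theta_1<\theta\le b$,
\[
f(\theta)=f'(\theta_1)\sin(\theta-\theta_1)
+\int_{\theta_1}^\theta\sin(\theta-\theta')\rho'(\theta')\,d\theta'>0 .
\]
So $|\bv x|$ falls from 1 and then rises back to 1. We have found a curve in the
unit disc with
\begin{equation}
2\int_{-\infty}^b\frac{e^{k(\theta-b)}}{\rho}\,d\theta=\frac{2I^2}{J}=\frac1{C(k)} .
\label{attain}
\end{equation}
The optimal machine is a synchrotron with an extraction line. The particle
circles the rim, is deflected inward, and gains its last energy on a gentler arc
that carries it out.

Next we supply the force. Choose $u_1<u$ and $k_1=3u_1$, and scale the optimal
curve for $k_1$ to radius $R$. Smoothing $\rho$ near $\theta=-a$, and shrinking
the curve to keep it inside, changes the outcome by as little as we like. Along
the curve, apply a force in its plane with $F_\perp=mpv\kappa$ and
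$F_\parallel=u_1F_\perp$. With purely radiative drag, Eq.~(\ref{eom}) becomes
\begin{equation}
\frac{dp}{ds}=u_1p\kappa-\frac23\,rp^4\kappa^2\Big(1+\frac{u_1^2}{\gamma^2}\Big).
\label{real}
\end{equation}
On the circle this equation has a single positive fixed point, which attracts
every $p>0$. There $rp^3/R\to k_1/2$ as $R/r\to\infty$. A finite number of turns
brings the particle as close to it as desired. On the last arc, $y=R/rp^3$ obeys
\[
\frac{dy}{d\theta}=-k_1y+\frac2\rho\Big(1+\frac{u_1^2}{\gamma^2}\Big).
\]
It stays bounded, so $\gamma\to\infty$ uniformly as $R/r\to\infty$. By
Eq.~(\ref{attain}), $rp^3/R\to C(k_1)$ at the exit. Since $C$ is continuous, this
tends to $C(3u)$ as $u_1\to u$.

Finally, the force has to come from the fields of a perfect conductor. At the
position of the particle put $\bv V_1=(\bv v\cdot\bv F)\bv F/F^2$. Its magnitude
is less than $\beta_1=u_1/\sqrt{1+u_1^2}<\beta$. The vector $\bv v-\bv V_1$ is
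nonzero, lies in the plane of the orbit and is perpendicular to $\bv F$. There is
therefore a field $B_1(t)\bv e$, with $\bv e$ a unit normal to the plane, such
that $\bv F=q(\bv v-\bv V_1)\times B_1\bv e$. It never vanishes, and we orient
$\bv e$ so that $B_1>0$. The electric field required at the particle is
$\bv E_1=-\bv V_1\times B_1\bv e$.

To extend these fields to all of space, take any constant $B_0>0$ and set
$\Delta=B_1-B_0$. Let $\boldsymbol\xi$ be the displacement from the particle at
time $t$, projected on the plane. Use the potentials
\begin{equation}
\bv A=\tfrac12B_0\,\bv e\times\bv x+\tfrac12\zeta\Delta\,\bv e\times\boldsymbol\xi,
\qquad
\Phi=-\zeta\,\big(\bv E_1-\tfrac12\Delta\,\bv e\times\bv v\big)\cdot\boldsymbol\xi .
\label{pot}
\end{equation}
Here $\zeta(|\boldsymbol\xi|)$ is a smooth cutoff with values in $[0,1]$. It
equals 1 near the particle, vanishes for $|\boldsymbol\xi|\ge\delta R$, and
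satisfies $|\boldsymbol\xi||\zeta'|\le\delta$. A logarithmic profile achieves
this for any $\delta>0$. Using $\partial_t\boldsymbol\xi=-\bv v$, we find
\[
\bv B=\big[(1-\zeta)B_0+\zeta B_1+O(\delta)\big]\bv e,\qquad
\bv E=\zeta\bv E_1+O(\delta),\qquad \bv E\cdot\bv e=0 .
\]
The errors are uniform over the finite duration of the acceleration, and they
vanish at the particle. For small $\delta$ we thus have $\bv E\cdot\bv B=0$ and
$|\bv E|<\beta|\bv B|$ everywhere. With $\bv V=\bv E\times\bv B/B^2$ this means
$|\bv V|<\beta$ and $\bv E'=0$. The homogeneous Maxwell equations hold because
the fields derive from potentials, and the other two define the charges and
currents. This proves that $C(3u)$ is optimal.

The same construction works on any smooth plane curve with $\kappa>0$. Choosing
$\kappa=k_1/4rp^3$ in Eq.~(\ref{real}) gives
$d(rp^3)/ds=\frac18k_1^2(1-u_1^2/\gamma^2)$. Starting from any $\gamma>u_1$, the
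ratio $rp^3/T$ then tends to $k_1^2/8$, so the coefficient in Eq.~(\ref{time}) is
optimal too.

It is time to put in numbers. The classical radius of the proton is
$1.535\times10^{-16}$\,cm. For a nucleus of charge $Z$ and mass number $A$,
Eq.~(\ref{emax}) reads
\begin{equation}
\varepsilon_{\max}=17.5\ {\rm EeV}\;\frac{A^{4/3}}{Z^{2/3}}
\left(\frac{C(3u)\,R}{10^{15}\,{\rm cm}}\right)^{1/3}.
\label{numbers}
\end{equation}
For protons this is more restrictive than $\Gamma qBR$ once $\Gamma B$ exceeds
about $60\,C^{1/3}(R/10^{15}\,{\rm cm})^{-2/3}$ gauss. In weaker fields the
Hillas criterion remains the relevant one. If the 244\,EeV event of the Telescope
Array~\cite{ta} left its source as a proton, accelerated in a perfect conductor,
then $CR\gtrsim0.87$\,pc. For flows with $u\le0.1$, Eq.~(\ref{bracket}) turns
this into $R>4$\,pc, whatever the field.

The earlier limits can now be assessed. Medvedev's condition amounts to $C=1$. It
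is too lenient for slow flows, by a factor $2/3u$ in the size. For fast flows it
is not a bound at all, since the accelerator constructed above violates it by a
factor of at least $9u^2/4$. The limit $\varepsilon\propto B^{1/4}R^{1/2}$ for
motion along field lines is out of reach of a perfect conductor wherever it
exceeds Eq.~(\ref{emax}). The difference has to be made up by $W$, which enters
Eq.~(\ref{main}) additively and is not amplified by the flow.

Return to Halzen's example of a black hole of $10^9$ solar masses with a
kilogauss field, for which dimensional analysis gives 100\,EeV. If we make the
same substitution of the Schwarzschild radius for $R$, then $\varepsilon<\Gamma BM$
is replaced, for protons, by
\begin{equation}
\varepsilon\lesssim12\ {\rm EeV}\,
\left(\frac{C(3u)\,M}{10^9M_\odot}\right)^{1/3}+W .
\end{equation}
For $u\le1$ the first term is below 18\,EeV. Reaching 100\,EeV takes heavier
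nuclei, drift Lorentz factors above 15, or a breakdown of perfect conductivity
that delivers most of the energy by itself. This last application is only
indicative, because we have ignored the curvature of space.

The other limits of the result should be just as clear. It is a statement about
Eq.~(\ref{eom}), so it omits quantum effects and the subleading terms of the
radiation force, and it does not cover particles that change their charge along
the way. Optimality refers to fields that obey Maxwell's equations and the ideal
Ohm's law. We have not required the plasma to satisfy its own momentum equation,
and a real source may well fall short of Eq.~(\ref{emax}). Within these
assumptions the maximum energy of a perfectly conducting accelerator of given
size and speed is now known exactly. How closely a self-consistent plasma can
approach it remains open.

\end{document}
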